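\documentclass[aps,amsmath,amssymb,nofootinbib,onecolumn]{revtex4}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Disequilibrium of interacting quantum gases from the one-particle spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disequilibrium $D$ of L\'opez-Ruiz, Mancini, and Calbet was evaluated for ideal Fermi and Bose gases by Pennini and Plastino [arXiv:1707.07194]. We allow arbitrary number-conserving interactions, and prove upper and lower bounds on $D$ that involve only one-particle quantities. The bounds coincide, and return the known formula, exactly when the gas is ideal. They rest on a log-determinant entropy inequality that strictly strengthens the Carlen--Maas logarithmic Sobolev inequality. Its conditional form is optimal for every fermionic spectral function. For fermions we prove two further bounds, both nontrivial at every positive temperature. The first is again exact for ideal gases, and the second has the optimal activation energy.
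\end{abstract}

\maketitle

\section{Introductory matters}

\subsection{Historical notes}

The disequilibrium $D$ was introduced in Ref.~\cite{LMC} as a companion to the entropy $S$, in order to quantify the structure of a probability distribution. L\'opez-Ruiz related it to the canonical free energy \cite{LR}. Pennini and Plastino carried that relation to the grand canonical ensemble, and wrote $D$ for ideal quantum gases in terms of occupation numbers \cite{PP}.

With interactions, $D$ no longer factorizes over levels. It has been computed by quantum Monte Carlo \cite{QMC}, and an analogue built on the momentum distribution has been studied \cite{Mou}. Rigorous bounds are harder to obtain. They follow from bounds on $S$, and one direction is standard: an ideal gas has the largest entropy at given occupation numbers \cite{GM}.

In the other direction, the best result known to us that covers both statistics and is exact for all ideal gases is the logarithmic Sobolev inequality of Carlen and Maas \cite{CM}. For bosons, the Gaussian-optimizer theorems of 2026 give further lower bounds on $S$ \cite{EPNI,BM,ALG}. For spins there are sharp entropy inequalities \cite{BM} and bounds on the number of low-energy states \cite{Gha}. These do not transfer directly to fermions, whose hopping terms become nonlocal in spin language in more than one dimension.

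\subsection{The task at hand}

We ask how much of the disequilibrium of an interacting gas is fixed by its one-particle spectral function. This is the quantity probed by photoemission, and it is the natural replacement for the list of levels of an ideal gas.

Section~\ref{sec2} recalls the ideal case and states our main result. Section~\ref{sec3} proves it, shows in what sense it is optimal, and adds two bounds specific to fermions. Conclusions are drawn in Section~\ref{sec4}.

\section{Grand canonical disequilibrium with interactions}
\label{sec2}

\subsection{Pennini and Plastino's work for ideal gases}

We consider a finite number $M$ of levels, with
\begin{equation}
c_xc_y^\dagger+a\,c_y^\dagger c_x=\delta_{xy},
\end{equation}
where $a=+1$ for fermions and $a=-1$ for bosons. The Hamiltonian $H$ commutes with $N=\sum_xn_x$, where $n_x=c_x^\dagger c_x$. For bosons we also require $H-\mu N\ge\delta N-\mathrm{const}$ for some $\delta>0$. Otherwise $H$ is arbitrary. The gas is \emph{ideal} if $H=\sum_x\epsilon_xn_x+\mathrm{const}$ in some basis of levels.

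Set $k_B=1$, $\beta=1/T$, $z=e^{\beta\mu}$, and $\rho=e^{-\beta(H-\mu N)}/\mathcal Z$. The disequilibrium of Ref.~\cite{PP} is
\begin{equation}
D=\frac{\mathcal Z(z^2,T/2)}{\mathcal Z^2(z,T)}=\tr\rho^2 .
\label{D}
\end{equation}
For an ideal gas it equals
\begin{equation}
D=\prod_x\left[(1-a\av{n_x})^2+a\av{n_x}^2\right]^{1/a},
\label{ideal}
\end{equation}
with $\av{n_x}=n(\epsilon_x-\mu)$ and $n(\omega)=1/(e^{\beta\omega}+a)$.

\subsection{Our proposal for interacting gases}

Since $S=\partial(T\ln\mathcal Z)/\partial T$ at fixed $\mu$, Eq.~(\ref{D}) gives the known relation \cite{Baez}
\begin{equation}
-\ln D=\overline S,\qquad
\overline f\equiv\frac2T\int_{T/2}^Tf(T')\,\dd T' .
\label{avg}
\end{equation}

Let $B$ be any set of levels. Let $|i\rangle$ be joint eigenvectors of $H$ and $N$, with eigenvalues $E_i$ for $H-\mu N$ and $p_i$ for $\rho$. To each pair $(i,j)$ attach the vector $v$ with components $v_x=\langle j|c_x|i\rangle$, $x\in B$. The occupation matrix and the spectral function of $B$ are
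\begin{equation}
K=\sum_{ij}p_i\,vv^\dagger,\qquad
A(\omega)=\sum_{ij}(p_j+ap_i)\,vv^\dagger\,\delta(\omega-E_i+E_j).
\end{equation}
Thus $K_{xy}=\av{c_y^\dagger c_x}$ and $\int A\,\dd\omega=1$. For $s>0$ we always write $r=s-a$, and we define
\begin{align}
G(s)&=\int\frac{A(\omega)\,\dd\omega}{1+r\,n(\omega)}
=\sum_{ij}\frac{(p_j+ap_i)^2}{p_j+sp_i}\,vv^\dagger,
\label{G}\\
\Lambda&=\int_0^\infty\frac{\dd s}{r^2}\,\ln\det\left[(1+rK)\,G(s)\right].
\label{Lambda}
\end{align}
The matrix $G$ is positive definite, because $\int A\,\dd\omega=1$. The entropy of an ideal level with occupation $k$ is
\begin{equation}
h(k)=-k\ln k-a(1-ak)\ln(1-ak).
\end{equation}

\medskip
\noindent\textbf{Result 1.} \emph{Let $\rho'$ be the reduced state of the levels outside $B$. For both statistics and every $T>0$,}
\begin{equation}
\tr\,h(K)-\Lambda\;\le\;S(\rho)-S(\rho')\;\le\;\tr\,h(K).
\label{mainS}
\end{equation}
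\emph{When $B$ contains all levels, $S(\rho')=0$, and so}
\begin{equation}
\boxed{\;e^{-\overline{\tr\,h(K)}}\;\le\;D\;\le\;e^{-\overline{\tr\,h(K)}+\overline\Lambda}\;}
\label{mainD}
\end{equation}
\emph{The two sides of Eq.~(\ref{mainD}) coincide if and only if the gas is ideal. Both then equal Eq.~(\ref{ideal}).}
\medskip

The new content is in the bounds that contain $\Lambda$.

\section{Statistical features of the interacting gas}
\label{sec3}

\subsection{Disequilibrium}
\label{proof}

We empty the levels of $B$ gradually and follow the entropy. This is Stam's strategy \cite{Stam}, brought to bosons by K\"onig and Smith \cite{KS} and to conditional entropies by De Palma and Trevisan \cite{DT}. We apply it separately to each $G(s)$, which is a Fisher information matrix of the resolvent type studied in Ref.~\cite{LRu}. The classical analogue of the outcome is Dembo's log-determinant inequality \cite{Dembo}.

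The sums defining $K$ and $G$ make sense for any state commuting with $N$, if pairs with $p_i=p_j=0$ are omitted. Until step (v), we assume that $\rho$ is supported on the sectors $N\le L$ and is positive definite there. For fermions this holds with $L=M$.

\medskip
\noindent\emph{(i) A variational formula.} For an operator $X$ that lowers the particle number by one, put
\begin{equation}
y_x(X)=\av{c_xX^\dagger+aX^\dagger c_x},\qquad x\in B .
\label{y}
\end{equation}
In terms of $X_{ji}=\langle j|X|i\rangle$,
\[
y=\sum_{ij}(p_j+ap_i)\,v\,X_{ji}^*,\qquad
\av{XX^\dagger}+s\av{X^\dagger X}=\sum_{ij}(p_j+sp_i)|X_{ji}|^2 .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
\av{XX^\dagger}+s\av{X^\dagger X}\ge y^\dagger G^{-1}y .
\label{CS}
\end{equation}
For each prescribed $y$, equality is attained by $X_{ji}^*=(p_j+ap_i)\,v^\dagger G^{-1}y/(p_j+sp_i)$. The choice $X=\sum_xy_x^*c_x$ shows that
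\begin{equation}
G\ge(1+rK)^{-1}.
\label{CR}
\end{equation}
Hence the integrand of $\Lambda$ is nonnegative.

\medskip
\noindent\emph{(ii) The effect of losses.} For each $x\in B$, add an empty auxiliary level $b_x$ with the same statistics. For $0\le\eta\le1$ put
\begin{equation}
d_x=\sqrt\eta\,c_x+\sqrt{1-\eta}\,b_x,\qquad
e_x=\sqrt{1-\eta}\,c_x-\sqrt\eta\,b_x .
\end{equation}
Outside $B$, put $d_x=c_x$. Let $\rho_\eta$ be the state of the $d$ levels. Its occupation matrix is $\eta K$, and we call its matrix (\ref{G}) $G_\eta$. Note that $\rho_1=\rho$ and $S(\rho_0)=S(\rho')$.

Let $X$ now act on the enlarged system and lower the total particle number by one. Define $y(X)$ by Eq.~(\ref{y}), and put $\tilde y_x(X)=\av{b_xX^\dagger}$. Let $P$ project onto the auxiliary vacuum, and regard $Y=PXP$ as an operator of the original gas. Then $y(Y)=y(X)$, and
\[
\av{X^\dagger X}\ge\av{Y^\dagger Y},\qquad
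\av{XX^\dagger}\ge\av{YY^\dagger}+|\tilde y|^2 .
\]
The second relation is Bessel's inequality. Indeed, the operators $b_x^\dagger\rho^{1/2}P$ are orthonormal in the Hilbert--Schmidt product and have range in that of $1-P$. Applying Eq.~(\ref{CS}) to $Y$, we get
\begin{equation}
\av{XX^\dagger}+s\av{X^\dagger X}\ge y^\dagger G^{-1}y+|\tilde y|^2 .
\label{CS2}
\end{equation}

Suppose that $X$ is a polynomial in $d$ and $d^\dagger$, and put $\xi_x=\av{d_xX^\dagger+aX^\dagger d_x}$. Since $X$ is odd, $e_xX^\dagger+aX^\dagger e_x=0$. Therefore
\begin{equation}
y=\sqrt\eta\,\xi,\qquad\tilde y=\sqrt{1-\eta}\,\xi .
\label{xi}
\end{equation}
For a given $\xi$, choose the $X$ that attains equality in Eq.~(\ref{CS}) for the state $\rho_\eta$. It can be taken to be a polynomial, because only finitely many sectors matter. Equation~(\ref{CS2}) then yields
\begin{equation}
G_\eta^{-1}\ge1+\eta\,(G^{-1}-1).
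\label{Stam}
\end{equation}

\medskip
\noindent\emph{(iii) The rate of change of the entropy.} We have
\[
\eta\,\partial_\eta\rho_\eta=-\sum_{x\in B}\left(c_x\rho_\eta c_x^\dagger-\tfrac12\{n_x,\rho_\eta\}\right).
\]
To check this, take a normally ordered even monomial with $k$ factors from $B$. Both sides multiply its mean value by $k/2$.

The state $\rho_\eta$ is supported on $N\le L$. It dominates the no-loss term $\eta^{N_B/2}\rho\,\eta^{N_B/2}$, where $N_B=\sum_{x\in B}n_x$, so it is positive definite there for $\eta>0$. Thus $S_\eta=S(\rho_\eta)$ is smooth on $(0,1]$ and continuous at $0$. With $p_i$ and $v$ now referring to $\rho_\eta$,
\begin{equation}
\eta\,S_\eta'=\sum_{ij}|v|^2\,p_i\ln\frac{p_j}{p_i}.
\label{rate}
\end{equation}
We use the two elementary integrals
\begin{equation}
\ln\frac{p_j}{p_i}=\int_0^\infty\!\dd s\left[\frac1{1+s}-\frac{p_i}{p_j+sp_i}\right],\qquad
h'(k)=\int_0^\infty\!\dd s\left[\frac1{1+s}-\frac{k}{1+rk}\right].
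\label{logs}
\end{equation}
Writing $p_j+ap_i=(p_j+sp_i)-rp_i$ in Eq.~(\ref{G}), we find
\[
G_\eta=1-r\eta K+r^2\sum_{ij}\frac{p_i^2\,vv^\dagger}{p_j+sp_i},
\qquad\text{while}\qquad
\frac1{1+r\eta K}=1-r\eta K+\frac{r^2\eta^2K^2}{1+r\eta K}.
\]
It follows that the deficit $\Delta(\eta)=\tr\,h(\eta K)-S_\eta$ obeys
\begin{equation}
\eta\,\Delta'(\eta)=\int_0^\infty\frac{\dd s}{r^2}\,\tr\left[G_\eta-(1+r\eta K)^{-1}\right].
\label{deficit}
\end{equation}

\medskip
\noindent\emph{(iv) Integration.} The integrand of Eq.~(\ref{deficit}) is nonnegative, by Eq.~(\ref{CR}) applied to $\rho_\eta$. So $\Delta$ increases, and we may exchange the integrals over $s$ and $\eta$. By Eq.~(\ref{Stam}), $G_\eta\le[1+\eta(G^{-1}-1)]^{-1}$. Now apply
\[
\int_0^1\frac{\dd\eta}{\eta}\left[\frac1{1+\eta\lambda}-1\right]=-\ln(1+\lambda),\qquad\lambda>-1,
\]
to the eigenvalues of $G^{-1}-1$ and of $rK$. The outcome is
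\[
0\le\Delta(1)-\Delta(0)\le\Lambda ,
\]
which is Eq.~(\ref{mainS}).

\medskip
\noindent\emph{(v) Removing the cutoff for bosons.} Apply the above to the normalized restriction of $\rho$ to $N\le L$, and let $L\to\infty$. The matrix $K$ converges. So do both entropies, since the entropy of finitely many levels is continuous on sets of bounded $\av N$ \cite{Wehrl}.

Moreover, $(p_j-p_i)^2/(p_j+sp_i)\le p_j+p_i/s$. Hence $G(s)$ converges, and $G\le1+K+K/s$ for every $L$. The integrand of $\Lambda$ therefore lies between zero and
\[
\frac{M}{(1+s)^2}\,\ln\Big\{\big[1+(1+s)\av N\big]\big[1+\av N+\av N/s\big]\Big\}.
\]
This function is integrable, and dominated convergence completes the proof of Eq.~(\ref{mainS}).

\medskip
\noindent\emph{(vi) When the bounds coincide.} Write $k_x=K_{xx}$. Expanding the square below and using $\int A\,\dd\omega=1$, one verifies
\begin{equation}
(1+rk_x)G_{xx}-1=r^2\sum_{ij}|v_x|^2\,
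\frac{[(1-ak_x)p_i-k_xp_j]^2}{(p_j+sp_i)(1+rk_x)} .
\label{square}
\end{equation}
Let $B$ contain all levels, and suppose that $\Lambda=0$ at some temperature. Then $G=(1+rK)^{-1}$ for almost every $s$. In the basis that diagonalizes $K$, Eq.~(\ref{square}) forces $p_i/p_j=k_x/(1-ak_x)$ whenever $v_x\neq0$.

This means that $[H,c_x]=-\epsilon_xc_x$ for some numbers $\epsilon_x$. So $H-\sum_x\epsilon_xn_x$ commutes with every $c_x$ and $c_x^\dagger$, and is a constant. Conversely, an ideal gas has $G=(1+rK)^{-1}$ at all temperatures. Result~1 is proved.

\subsection{Optimality at a given spectral function}

Take any spectral function $A(\omega)=\sum_lA_l\,\delta(\omega-\omega_l)$ with finitely many terms, $A_l\ge0$, and $\sum_lA_l=1$. Every fermionic spectral function has this form. For bosons we restrict ourselves to this form, with all $\omega_l>0$.

The map $Vf=(A_l^{1/2}f)_l$ is an isometry into a larger one-particle space. Identify its range with the levels $B$, and consider the ideal gas with energies $\mu+\omega_l$ on the blocks of that space. The spectral function of $B$ in this gas is $A$.

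Let $\hat K=\bigoplus_ln(\omega_l)$, and let $K'$ be its compression to the complement of $B$. Then $G=V^\dagger(1+r\hat K)^{-1}V$. Schur's determinant formula gives
\[
\det G=\frac{\det(1+rK')}{\det(1+r\hat K)} .
\]
Integrating the second identity in Eq.~(\ref{logs}) gives
\begin{equation}
h(k)=\int_0^\infty\dd s\left[\frac k{1+s}-\frac{rk-\ln(1+rk)}{r^2}\right].
\label{hint}
\end{equation}
Since $\tr\hat K=\tr K+\tr K'$, we obtain
\[
S(\rho)-S(\rho')=\tr\,h(\hat K)-\tr\,h(K')=\tr\,h(K)-\Lambda .
\]
So the lower bound in Eq.~(\ref{mainS}) is attained. For fermions $K=\int nA\,\dd\omega$, and the bound depends on $A$ alone. Hence, \emph{at a given temperature, among all Fermi gases in which the levels $B$ have a given spectral function, an ideal gas minimizes the conditional entropy of $B$.}

\subsection{Disequilibrium and spectral fluctuations}

Diagonalize $K$ and use $\ln\det X\le\tr(X-1)$ in Eq.~(\ref{Lambda}). Integrating Eq.~(\ref{square}) gives
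\begin{equation}
\Lambda\le\sum_xI_x,\qquad
I_x=\sum_{ij}|v_x|^2\,[(1-ak_x)p_i-k_xp_j]\,\ln\frac{(1-ak_x)p_i}{k_xp_j}.
\label{CMbound}
\end{equation}
The sum $\sum_xI_x$ is the entropy production of the Fermi or Bose Ornstein--Uhlenbeck semigroup. With it in place of $\Lambda$, Eq.~(\ref{mainS}) for all levels becomes the Carlen--Maas inequality \cite{CM}. The first relation in Eq.~(\ref{CMbound}) is strict unless $\Lambda=0$. Thus Result~1 is strictly stronger for every gas that is not ideal.

There is also a version in product form, valid in any basis. Let $\Lambda_x$ be Eq.~(\ref{Lambda}) for $B=\{x\}$. Equation~(\ref{hint}) and Hadamard's inequality $\det G\le\prod_xG_{xx}$ give $S\ge\sum_x[h(k_x)-\Lambda_x]$. Concavity gives $\tr\,h(K)\le\sum_xh(k_x)$. Therefore
\begin{equation}
\prod_xD_x\le D\le\prod_xD_x\,e^{\overline{\Lambda_x}},\qquad
D_x=e^{-\overline{h(\av{n_x})}} .
\label{product}
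\end{equation}
For an ideal gas in its own basis, the $D_x$ are the factors of Eq.~(\ref{ideal}).

For fermions, $A_{xx}$ is a probability density. Call its mean $\omega_x$ and its variance $\Gamma_x^2$. Since $|n'|\le\beta/4$,
\begin{equation}
\Lambda_x\le I_x=-\beta\,\mathrm{Cov}\big(n(\omega),\omega\big)\le\tfrac14\beta^2\Gamma_x^2 .
\label{width}
\end{equation}
For momentum levels of the translation-invariant Hubbard model, the sum rules give $\Gamma_x^2=U^2\nu(1-\nu)$, where $\nu$ is the density of the opposite spin \cite{HL}. Hence
\[
0\le\frac1M\ln\frac{D}{\prod_xD_x}\le\frac{U^2}{8T^2}
\]
for any dimension, filling, and size.

\subsection{A fermionic bound from both outputs}

At low temperature $\tr\,h(K)-\Lambda$ can be negative, as conditional entropies can. The total entropy admits a positive bound, which we obtain by using the $e$ levels together with the $d$ levels. Pairing two complementary conditional entropies in this way is the idea behind squashed entanglement \cite{CW}.

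Let $a=1$, let $B$ contain all levels, and define
\[
F_\pm=\int(1+e^{\pm\beta\omega})\,A(\omega)\,\dd\omega,\qquad t=\eta s+1-\eta .
\]

\medskip
\noindent\textbf{Result 2.} \emph{For any Fermi gas, $S\ge\Theta>0$, and hence $D\le e^{-\overline\Theta}$, where}
\begin{equation}
\Theta=\frac12\int_0^1\!\dd\eta\int_0^\infty\!\dd s\;
\tr\left[sF_++t^2F_-+\eta(1-\eta)(s-1)^2\right]^{-1}.
\label{Theta}
\end{equation}
\emph{Every ideal gas has $S=\Theta$.}
\medskip

To derive this, write $|X|^2=X^\dagger X$ and note that
\[
\frac{p_ip_j}{p_j+sp_i}=\min_\zeta\left[p_i|1-\zeta|^2+\frac{p_j}s|\zeta|^2\right].
\]
On states with empty auxiliary levels, $d_x/\sqrt\eta$ acts as $c_x$. So Eqs.~(\ref{rate}) and (\ref{logs}) become
\[
S_\eta'=\sum_x\int_0^\infty\frac{\dd s}s
\left\{\min_X\left[\av{|c_x-X|^2}+\frac{\av{XX^\dagger}}s\right]-\frac{k_x}{1+s}\right\},
\]
where $X$ runs over polynomials in $d,d^\dagger$ that lower the particle number by one.

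The $e$ levels are in the state $\rho_{1-\eta}$. The same formula therefore gives the derivative $S'_{1-\eta}$ at the point $1-\eta$, in terms of polynomials $X'$ in $e,e^\dagger$. In that formula we change $s$ to $1/s$.

Take the minimizers $X$ and $X'$ for each $x$ and $s$, and add the two formulas. Since $X^\dagger X'+X'X^\dagger=0$, the sum can be written as
\begin{equation}
S_\eta'+S_{1-\eta}'=\sum_x\int_0^\infty\frac{\dd s}s\left[\av{W^\dagger W}+\frac{\av{ZZ^\dagger}}s\right],
\qquad W=c_x-X-X',\quad Z=X+sX' .
\label{two}
\end{equation}
The limits $s\to\infty$ and $s\to0$ of Eq.~(\ref{CS2}), taken for a fixed operator, give
\[
\av{W^\dagger W}\ge y(W)^\dagger F_+^{-1}y(W),\qquad
\av{ZZ^\dagger}\ge y(Z)^\dagger F_-^{-1}y(Z)+|\tilde y(Z)|^2 .
\]
The analogue of Eq.~(\ref{xi}) for $X'$ is $y=\sqrt{1-\eta}\,\xi'$ and $\tilde y=-\sqrt\eta\,\xi'$. Eliminating $\xi$ and $\xi'$, we find
\[
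y(W)+\frac ts\,y(Z)+\frac{(s-1)\sqrt{\eta(1-\eta)}}s\,\tilde y(Z)=u_x ,
\]
where $u_x$ is the unit vector of level $x$.

Under this constraint, the Cauchy--Schwarz inequality bounds the bracket in Eq.~(\ref{two}) from below by
\[
s\,u_x^\dagger\left[sF_++t^2F_-+\eta(1-\eta)(s-1)^2\right]^{-1}u_x .
\]
Summing over $x$ and using $S=\frac12\int_0^1(S_\eta'+S_{1-\eta}')\,\dd\eta$, we get $S\ge\Theta$.

For an ideal level, $F_\pm=1+q^{\pm1}$ with $q=e^{\beta\omega}$. The bracket in Eq.~(\ref{Theta}) factorizes as $(s+t/q)(q+t)$, and the integral over $s$ equals $n[h'(\eta n)+h'((1-\eta)n)]$. The level thus contributes $h(n)$ to $\Theta$. Result~2 is proved.

\medskip
Result~2 also improves on Result~1 at high temperature. Suppose $A$ is diagonal, as in the Hubbard example. As $\beta\to0$ at fixed $H$ and $\mu$, level $x$ has
\[
F_\pm=1+e^{\pm\beta\omega_x}+\tfrac12\beta^2\Gamma_x^2+O(\beta^3).
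\]
At $F_\pm=2$, the two partial derivatives of its contribution to $\Theta$ are equal, because $h(n)$ is stationary at $q=1$. The symmetry $(s,\eta)\to(1/s,1-\eta)$ reduces their common value to
\[
-\int_0^1\!\dd t\int_0^t\frac{t^2\,\dd s}{(1-s)(s+t)^2(1+t)^2}
=-\int_0^{1/2}\!\left[u^2\ln\frac{2-2u}{1-2u}+\frac u2\right]\dd u
=-\frac{4\ln2-1}{12},
\]
where $u=t/(1+t)$. Since $k_x=n(\omega_x)+O(\beta^3)$,
\begin{equation}
\tr\,h(K)-\Theta=\frac{4\ln2-1}{12}\,\beta^2\sum_x\Gamma_x^2+O(\beta^3).
\label{highT}
\end{equation}
The coefficient is about $0.148$. For $\Lambda$ and for the Carlen--Maas bound it is $1/4$, by Eqs.~(\ref{square}) and (\ref{width}).

\subsection{Fermions at low temperature}

Our last bound can be read directly from the Hamiltonian. Expand $H-\mu N$ in products of distinct Majorana operators $c_y+c_y^\dagger$ and $i(c_y-c_y^\dagger)$. Let $V_x$ be the sum of the terms that involve level $x$, and put $J_x=2\|V_x\|$.

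For an ideal gas in its own basis, $J_x=|\epsilon_x-\mu|$. For a lattice gas with bounded finite-range couplings, $J_x$ is bounded independently of the volume.

\medskip
\noindent\textbf{Result 3.} \emph{For any Fermi gas and any $T>0$,}
\begin{equation}
S\ge\sum_x\ln(1+e^{-\beta J_x}),\qquad
D\le\prod_x\exp\left[-\overline{\ln(1+e^{-\beta J_x})}\right].
\label{lowT}
\end{equation}
\medskip

We measure $n_1,\dots,n_M$ in turn, in the spirit of the one-qubit-at-a-time arguments of Refs.~\cite{King,BM}. The final state is pure, so $S$ is the sum of the mean entropy losses of the $M$ measurements.

Consider one measurement, with projectors $P_0,P_1$, on a positive definite state $\tau$. Let $\sigma$ be any state that commutes with $P_0$ and gives each outcome probability $1/2$. We claim that the mean entropy loss $g$ obeys
\begin{equation}
g\ge f\big(e^{-S(\sigma\|\tau)}\big),\qquad
f(\kappa)=-\ln\frac{1+\sqrt{1-\kappa^2}}2 ,
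\label{gain}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy.

Put $q_l=\tr P_l\tau$ and $C=\|P_0\tau P_1\|_1$, and let $\lambda$ be the larger eigenvalue of
\[
m=\begin{pmatrix}q_0&C\\C&q_1\end{pmatrix}.
\]
A block-diagonal unitary makes the off-diagonal block of $\tau$ positive. Taking the trace of each block is then a channel that sends $\tau$ to $m$ and $\sigma$ to half the identity. Monotonicity of the relative entropy gives $e^{-S(\sigma\|\tau)}\le2\sqrt{\det m}$. So the right side of Eq.~(\ref{gain}) is at most $-\ln\lambda$.

Next, the states $\tau_l=\tau^{1/2}P_l\tau^{1/2}/q_l$ have the same nonzero eigenvalues as the post-measurement states, and they average to $\tau$. Hence $g=\sum_lq_lS(\tau_l\|\tau)$. Let $\mathcal F(\tau,\tau')=\|\sqrt\tau\sqrt{\tau'}\|_1$. The standard bound $S(\tau_l\|\tau)\ge-\ln\mathcal F(\tau_l,\tau)^2$ \cite{ML} and Jensen's inequality give
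\[
g\ge-\ln\sum_lq_l\,\mathcal F(\tau_l,\tau)^2 .
\]
By Uhlmann's theorem there are purifications $\phi_l$ and $\phi$ with $|\langle\phi_l|\phi\rangle|=\mathcal F(\tau_l,\tau)$. The sum is thus at most the largest eigenvalue of the Gram matrix of the vectors $\sqrt{q_l}\,\phi_l$. This matrix has diagonal $q_0,q_1$, and its off-diagonal entry has modulus at most $\sqrt{q_0q_1}\,\mathcal F(\tau_0,\tau_1)=C$. Therefore $g\ge-\ln\lambda$, which proves Eq.~(\ref{gain}).

For level $x$, let $\sigma$ be the Gibbs state of $H-\mu N-V_x$, with partition function $\mathcal Z_x$. It commutes with $c_x$ and $c_x^\dagger$. It therefore meets the conditions of the claim, even after the earlier occupations have been measured. Also $\tr\,\sigma V_x=0$. The Golden--Thompson inequality and convexity of the exponential give
\[
e^{S(\sigma\|\rho)}=\mathcal Z/\mathcal Z_x\le\tr\,\sigma e^{-\beta V_x}\le\cosh(\beta J_x/2).
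\]

Let $o$ label the earlier outcomes. Call their probabilities $\pi_o$ in $\rho$ and $\pi_o'$ in $\sigma$, and call the conditional states $\rho_o$ and $\sigma_o$. Monotonicity gives
\[
S(\sigma\|\rho)\ge\sum_o\pi_o'\left[\ln(\pi_o'/\pi_o)+S(\sigma_o\|\rho_o)\right].
\]
By Jensen's inequality,
\[
\sum_o\pi_o\,e^{-S(\sigma_o\|\rho_o)}\ge e^{-S(\sigma\|\rho)}\ge\frac1{\cosh(\beta J_x/2)} .
\]
The function $f$ is convex and increasing. So the mean loss at level $x$ is at least $f(1/\cosh(\beta J_x/2))=\ln(1+e^{-\beta J_x})$, and Result~3 is proved.

\medskip
For $T\ll J_x$, each level contributes at least about $(2T/J_x)\,e^{-J_x/T}$ to $-\ln D$. An ideal level with the same $J_x$ contributes about $2e^{-J_x/T}$. The activation energy $J_x$ therefore cannot be lowered.

\section{Conclusions}
\label{sec4}

The disequilibrium of a quantum gas remains under rigorous control when arbitrary number-conserving interactions are present.

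\begin{itemize}
\item For both statistics, one-particle data at temperatures between $T/2$ and $T$ confine $D$ to the interval (\ref{mainD}). The interval shrinks to the formula of Ref.~\cite{PP} exactly for ideal gases.

\item The underlying inequality (\ref{mainS}) strictly strengthens that of Ref.~\cite{CM}. For the conditional entropy of fermions, no better lower bound in terms of the spectral function exists. For the total entropy of bosons, we do not claim that it supersedes Refs.~\cite{EPNI,BM,ALG}.

\item For fermions, two exponential moments of the spectral function give an entropy bound that is always positive and is exact for ideal gases. It lowers the high-temperature error coefficient from $1/4$ to $(4\ln2-1)/12$.

\item Every Fermi lattice gas with bounded finite-range couplings has a disequilibrium that is exponentially small in the volume at every $T>0$. The activation energy in our bound is optimal, although its prefactor falls short of the ideal-gas value.

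\item We leave open whether fermions always obey $S\ge\int h(n(\omega))\,\tr A(\omega)\,\dd\omega$. This would lower the coefficient in Eq.~(\ref{highT}) to $1/8$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{LMC} R. L\'opez-Ruiz, H. L. Mancini, and X. Calbet, Phys. Lett. A \textbf{209} (1995) 321.
\bibitem{LR} R. L\'opez-Ruiz, Int. J. Bifurcation Chaos \textbf{11} (2001) 2669.
\bibitem{PP} F. Pennini and A. Plastino, \emph{Statistical manifestation of quantum correlations via disequilibrium}, arXiv:1707.07194.
\bibitem{QMC} T. Shen et al., arXiv:2212.08654.
\bibitem{Mou} Ch. C. Moustakidis, V. P. Psonis, K. Ch. Chatzisavvas, C. P. Panos, and S. E. Massen, arXiv:0907.2342.
\bibitem{GM} A. D. Gottlieb and N. J. Mauser, arXiv:1403.7640.
\bibitem{CM} E. A. Carlen and J. Maas, J. Funct. Anal. \textbf{273} (2017) 1810.
\bibitem{EPNI} OpenAI, \emph{The entropy photon-number inequality}, preprint (2026), github.com/openai/math.
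\bibitem{BM} S. Beigi and H. Mehrabi, arXiv:2610.28902.
\bibitem{ALG} G. Adesso, L. Lami, and V. Giovannetti, arXiv:2610.22308.
\bibitem{Gha} S. Gharibian, F. Le Gall, R. Mataraarachchi, and S. Tamaki, arXiv:2609.34532.
\bibitem{Baez} J. C. Baez, \emph{R\'enyi entropy and free energy}, arXiv:1102.2098.
\bibitem{Stam} A. J. Stam, Information and Control \textbf{2} (1959) 101.
\bibitem{KS} R. K\"onig and G. Smith, arXiv:1205.3409.
\bibitem{DT} G. De Palma and D. Trevisan, arXiv:1706.00440.
\bibitem{LRu} A. Lesniewski and M. B. Ruskai, J. Math. Phys. \textbf{40} (1999) 5702.
\bibitem{Dembo} A. Dembo, \emph{Information inequalities and uncertainty principles}, technical report, Stanford University (1990).
\bibitem{Wehrl} A. Wehrl, Rev. Mod. Phys. \textbf{50} (1978) 221.
\bibitem{HL} A. B. Harris and R. V. Lange, Phys. Rev. \textbf{157} (1967) 295.
\bibitem{CW} M. Christandl and A. Winter, J. Math. Phys. \textbf{45} (2004) 829.
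\bibitem{King} C. King, J. Math. Phys. \textbf{43} (2002) 4641.
\bibitem{ML} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54} (2013) 122203.
\end{thebibliography}

\end{document}
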